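\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dg}{\,d\gamma}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Optimal deficit estimates under moment bounds]
{Optimal deficit estimates for the logarithmic Sobolev inequality under moment bounds}
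\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the modulus of stability of the Gaussian logarithmic Sobolev inequality for centered measures with bounded second moment, in $L^1$, $W^{1,1}$ and $W_p$, $1\le p\le 2$. The bounds are two-sided, with absolute constants, for every dimension, moment bound and value of the deficit. We also find sharp asymptotic constants and the weakest moment condition that gives $L^1$--stability with exponent $\frac12$.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\gamma=(2\pi)^{-n/2}e^{-|x|^2/2}dx$ on $\R^n$, and let $\norm{\cdot}_p$ be the norm of $L^p(d\gamma)$. We call $f\ge0$ a \emph{density} if $\int f\dg=1$ and $\sqrt f\in W^{1,2}(d\gamma)$. Its Fisher information and relative entropy are
\[
\I(f)=\int\frac{|\nabla f|^2}{f}\dg,\qquad \Ent(f)=\int f\log f\dg .
\]
The logarithmic Sobolev inequality (LSI) of Gross \cite{Gross} says that the deficit
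\[
\delta(f)=\tfrac12\I(f)-\Ent(f)
\]
is nonnegative. By a theorem of Carlen \cite{Carlen}, it vanishes exactly at the functions $E_b(x)=e^{b\cdot x-|b|^2/2}$, $b\in\R^n$. Of these, only $E_0=1$ is \emph{centered}, that is, satisfies $\int xf\dg=0$. We ask how far from $1$ a centered density with a given deficit can be.

Write $m_k(f)=\int|x|^kf\dg$. Indrei and Kim \cite[Theorem 1.1]{IK} proved that if $n=1$, $f$ is centered and $m_2(f)\le M$, then
\begin{equation}\label{eq:IK}
\norm{f-1}_1\le C_M\,\delta(f)^{1/4}.
\end{equation}
In higher dimensions they obtained the same exponent for the Wasserstein distance $W_1$, and $L^1$ convergence without a rate. They left open the question of the largest class on which $L^1$--stability holds.

Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} later showed that
\begin{equation}\label{eq:DEFFL}
\inf_{b\in\R^n}\norm{\sqrt f-\sqrt{E_b}}_2^2\le C\delta(f)
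\end{equation}
with an absolute constant; the exponent is optimal \cite{I23}. For centered $f$ with $m_2(f)\le M$, one deduces easily that $\norm{f-1}_1^2\le CM\delta(f)$. Some condition on the tails is needed here, contrary to a statement reproduced in \cite[Section 2.1]{BDS}. Indeed, on $\R$ the centered densities $(1-\ep)E_1+\ep E_{1-1/\ep}$ have deficit at most $\ep\log(e/\ep)$, and they converge in $L^1(d\gamma)$ to $E_1\neq1$ as $\ep\to0$.

Less is known for $W_1$ and for norms involving the gradient. Indrei \cite{I24} extended \eqref{eq:IK}, for small deficits, to $W^{1,1}(\R,d\gamma)$ and posed the case $n\ge2$ as an open problem. He also suggested that $W_1^2\le C_{n,M}\delta$, and proved this under a Gaussian tail condition by means of \cite{BDS}. Estimates under a Poincar\'e inequality or for $M=n$ are in \cite{FIL,BGRS,DT}, counterexamples are in \cite{Kim,ELS}, and other reference measures are treated in \cite{KP,MR}. See \cite{BDS2} for a survey.

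For $n\ge1$, $M\ge n$ and $t>0$, let
\[
\cA=\cA(n,M,t)=\{f:\ f\text{ is a centered density on }\R^n,\ m_2(f)\le M,\ \delta(f)\le t\}.
\]
For $1\le p\le2$ set
\[
\eta(t)=\min\Big\{1,\frac{t}{\log(e+1/t)}\Big\},\qquad
\omega_p=\sqrt t+\eta(t)^{\frac1p-\frac12}\big(M-n+\sqrt{nt}\big)^{\frac12},
\]
and $\omega=\omega_1$. The letters $C,c$ denote positive absolute constants, and $A\asymp B$ means $cB\le A\le CB$. Our main result is the following.

\begin{theorem}\label{thm:main}
For all $n\ge1$, $M\ge n$, $t>0$ and $1\le p\le2$,
\begin{enumerate}
\item $\sup_{\cA}\norm{f-1}_1\asymp\sup_{\cA}\norm{\sqrt f-1}_2\asymp\min\{1,\omega\}$;
\item $\sup_{\cA}\norm{f-1}_{W^{1,1}(d\gamma)}\asymp\omega$;
\item $\sup_{\cA}W_p(fd\gamma,d\gamma)\asymp\min\{\sqrt M,\omega_p\}$.
\end{enumerate}
\end{theorem}

Thus every centered density with $m_2(f)\le M$ and deficit $\delta>0$ satisfies
\[
\norm{f-1}_{W^{1,1}(d\gamma)}^2+W_1^2(fd\gamma,d\gamma)\le C\delta\bigg(1+\frac{M-n+\sqrt{n\delta}}{\log(e+1/\delta)}\bigg).
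\]
This settles both questions of \cite{I24}. The theorem also gives the order of the best constants. In contrast with \eqref{eq:DEFFL}, they grow with the dimension even when $M=n$.

\begin{corollary}\label{cor:order}
Let $\Lambda(n,M)$ be the least constant such that $\norm{f-1}_1^2\le\Lambda(n,M)\delta(f)$ for all centered densities on $\R^n$ with $m_2(f)\le M$. Then
\[
\Lambda(n,M)\asymp\frac{M-n}{\log(e+M-n)}+\frac{n^{1/3}}{\log^{2/3}(e+n)}.
\]
For the distances $W^{1,1}$ and $W_1$, the corresponding constant is $\asymp M-n+\sqrt n$.
\end{corollary}

For small deficits we can go beyond orders of magnitude and describe the whole set $\cA$ to leading order, uniformly in $n$ and $M$. Let $\cH$ be the space of functions in $W^{1,2}(d\gamma)$ that are orthogonal in $L^2(d\gamma)$ to all affine functions. Put
\[
Q(h)=\frac12\int(|\nabla h|^2-h^2)\dg,\qquad q(x)=|x|^2-n,\qquad \ell=\log\frac1t .
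\]
Let $\cX=\cX(n,M,t)$ be the set of pairs $(a,h)\in\R^n\times\cH$ such that
\[
Q(h)\le t,\qquad \int qh\dg\le M-n,\qquad
\ell\,|a|^2\le\big(t-Q(h)\big)\Big(M-n-\int qh\dg\Big).
\]

\begin{theorem}\label{thm:model}
There is an absolute constant $t_0>0$ such that for $t\le t_0$ and all $M\ge n\ge1$, the Hausdorff distance in $L^2(d\gamma)$ between the sets
\[
\{\sqrt f:\ f\in\cA\}\qquad\text{and}\qquad\{\sqrt{E_a}+h/2:\ (a,h)\in\cX\}
\]
is at most $C\omega/\sqrt\ell$.
\end{theorem}

Let $\Phi$ be the standard normal distribution function and $T(s)=4\Phi(s/2)-2$, so that $\norm{E_a-1}_1=T(|a|)$. For $0\le\theta\le1$ set
\[
a_\theta=\Big(\frac{(1-\theta)t}{\ell}\big(M-n+2\sqrt{n\theta t}\big)\Big)^{1/2},\qquad a_*=\max_\theta a_\theta .
\]

\begin{corollary}\label{cor:uniform}
As $t\to0$, uniformly in $n$ and $M\ge n$,
\begin{align*}
\sup_{\cA}\norm{f-1}_1&\sim\sup_{\cX}\norm{E_a+h-1}_1=T(a_*)+O(\sqrt t),\\
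\sup_{\cA}\norm{\sqrt f-1}_2^2&\sim\max_{0\le\theta\le1}\Big\{\frac{\theta t}2+2\big(1-e^{-a_\theta^2/8}\big)\Big\}.
\end{align*}
\end{corollary}

\begin{corollary}\label{cor:sharp}
\begin{enumerate}
\item If $n$ is fixed and $M\to\infty$, then $\Lambda(n,M)\sim\dfrac2\pi\dfrac{M}{\log M}$.
\item As $n\to\infty$,
\[
\Lambda(n,n)\sim\Big(\frac{16\,n}{3\log^2n}\Big)^{1/3}\max_{s>0}\frac{T(s)^2}{s^{4/3}}.
\]
\item If $n$ and $M$ are fixed and $t\to0$, then
\[
\sup_{\cA}\norm{\sqrt f-1}_2\sim\sqrt{t/2},\qquad
\sup_{\cA}\norm{f-1}_1\sim\kappa_n\sqrt t,\qquad
\sup_{\cA}\norm{\nabla f}_1\sim\lambda_n\sqrt t .
\]
Here $\kappa_n$ and $\lambda_n$ are the suprema of $\norm h_1$ and $\norm{\nabla h}_1$ over $\{h\in\cH:Q(h)\le1\}$, so they do not depend on $M$. Moreover,
\[
\sqrt{8/(\pi e)}\le\kappa_n\le\sqrt2,\qquad \sqrt{2+2\log2}=\lambda_1\le\lambda_n\le2 .
\]
\end{enumerate}
\end{corollary}

We do not have closed forms for $\kappa_n$, or for $\lambda_n$ when $n\ge2$.

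We turn to the question of the largest class. For $d\mu=fd\gamma$ and $0<s\le1$, define
\[
\tau_\mu(s)=\sup\Big\{\Big|\int_Ax\,d\mu\Big|:\ \mu(A)\le s\Big\}.
\]
The next estimate has no moment hypothesis and does not involve the dimension.

\begin{theorem}\label{thm:spaces}
Every centered density with $\delta(f)\le t$ satisfies
\[
\norm{f-1}_1\le C\big(\sqrt t+\tau_\mu(\eta(t))\big).
\]
Conversely, let $\tau:(0,1]\to(0,\infty)$ be nondecreasing, with $\tau(s)/s$ nonincreasing and $\tau\ge2\tau_\gamma$. Then, in every dimension,
\[
\sup\{\norm{f-1}_1:\ f\text{ centered},\ \tau_\mu\le\tau,\ \delta(f)\le t\}\asymp\min\{1,\sqrt t+\tau(\eta(t))\}.
\]
\end{theorem}

Hence the class $\{\tau_\mu\le\tau\}$ is $L^1$--stable if and only if $\tau(0+)=0$. It is stable with exponent $\frac12$ if and only if $\tau(s)=O(\sqrt{s\log(1/s)})$ as $s\to0$. In terms of moments, the threshold lies just below the second moment.

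\begin{corollary}\label{cor:moments}
Let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Psi(2r)=O(1+\Psi(r))$. Fix $n$ and $N>\int\Psi(|x|)\dg$. Let $\Omega_\Psi(t)$ be the supremum of $\norm{f-1}_1$ over the centered densities with $\int\Psi(|x|)f\dg\le N$ and $\delta(f)\le t$.
\begin{enumerate}
\item $\Omega_\Psi(t)=O(\sqrt t)$ if and only if $\liminf_{r\to\infty}r^{-2}\Psi(r)\log r>0$.
\item If $\Psi(r)=r^k$ with $1\le k<2$, then $\Omega_\Psi(t)$ has exact order $(t/\ell)^{1-1/k}$ as $t\to0$.
\end{enumerate}
\end{corollary}

In particular, \eqref{eq:IK} holds in every dimension under a moment bound of order $\frac43$, and under no moment bound of lower order.

The proofs start from \eqref{eq:DEFFL}. We translate $f$ so that it is close to $1$ and cut it at a fixed height; cutting by height is also a device of \cite{DEFFL}. The lower part turns out to have Fisher information $O(t)$. The upper part has mass $O(t/\ell)$, a logarithm less than \eqref{eq:DEFFL} gives. Since $f$ is centered, the size of the translation is then governed by the barycenter of the upper part. The lower bounds use a light and distant bump, as in \cite{Kim,ELS}, together with a slight contraction which frees part of the second moment. In the appendix, a similar example answers a question of Eldan, Lehec and Shenfeld on isotropic measures.

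\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Metric&Space&Exact order&Reference\\\hline\hline
$L^1$, $W^{1,1}$, $W_1$&$m_2\le M$, $M\ge n$&$t^{1/2}$&Theorem \ref{thm:main}\\\hline
$W_p$, $1<p\le2$&$m_2\le M$, $M>n$&$(t/\ell)^{1/p-1/2}$&Theorem \ref{thm:main}\\\hline
$W_p$, $1\le p\le\frac43$&$m_2\le n$&$t^{1/2}$&Theorem \ref{thm:main}\\\hline
$W_p$, $\frac43<p\le2$&$m_2\le n$&$t^{1/4}(t/\ell)^{1/p-1/2}$&Theorem \ref{thm:main}\\\hline
$L^1$&$m_k\le N$, $1\le k<2$&$(t/\ell)^{1-1/k}$&Corollary \ref{cor:moments}\\\hline
\end{tabular}
\medskip
\caption{The modulus of stability as $t\to0$, with the other parameters fixed.}
\end{table}

\section{Preliminaries}

We abbreviate $K=M-n$ and $R=K+\sqrt{nt}$. The absolute constant $t_0\in(0,1/e)$ will be decreased finitely many times. Note that $\eta(t)\asymp t/\ell$ for $t\le t_0$. Densities of random vectors are taken with respect to $\gamma$, and $G$ is a standard Gaussian vector.

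\subsection{Gaussian calculus}
For $w\in W^{1,2}=W^{1,2}(d\gamma)$, integration by parts gives
\begin{equation}\label{eq:ibp}
\begin{gathered}
\int xw\dg=\int\nabla w\dg,\qquad \int xw^2\dg=2\int w\nabla w\dg,\\
\int qw^2\dg=2\int w\,x\cdot\nabla w\dg .
\end{gathered}
\end{equation}
The last identity implies $\norm{|x|w}_2\le2\norm{\nabla w}_2+\sqrt n\norm w_2$, and therefore
\begin{equation}\label{eq:qw2}
\Big|\int qw^2\dg\Big|\le C\sqrt n\,\norm w_{W^{1,2}}^2 .
\end{equation}
Applied in a single variable, it gives $\norm{(b\cdot x)w}_2\le C|b|\norm w_{W^{1,2}}$. By expansion in Hermite polynomials, for $w\in L^2(d\gamma)$ and $h\in\cH$,
\begin{gather}
\Big|\int xw\dg\Big|\le\norm w_2,\qquad \Big|\int qw\dg\Big|\le\sqrt{2n}\,\norm w_2,\label{eq:bessel}\\
\norm h_2^2\le2Q(h),\qquad\norm{\nabla h}_2^2\le4Q(h).\label{eq:gap}
\end{gather}
In particular, $Q$ is convex on $\cH$. Also $q\in\cH$, $\norm q_2^2=2n$ and $Q(q)=n$.

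The operators $U_bw=\sqrt{E_b}\,w(\cdot-b)$ are unitary on $L^2(d\gamma)$, and $U_aU_b=U_{a+b}$. The generator of $s\mapsto U_{sb}$ is $\frac12b\cdot x-b\cdot\nabla$, so
\begin{equation}\label{eq:U}
\norm{U_bw-w}_2\le C|b|\norm w_{W^{1,2}},\qquad\norm{\sqrt{E_a}-\sqrt{E_b}}_2\le\tfrac12|a-b| .
\end{equation}
A one-dimensional computation gives
\begin{equation}\label{eq:taylor}
\norm{\sqrt{E_a}-1}_2^2=2\big(1-e^{-|a|^2/8}\big),\qquad\norm{\sqrt{E_a}-1-\tfrac12a\cdot x}_2\le C|a|^2 .
\end{equation}
If $X$ has density $g$, then $X+b$ has density $f=(U_b\sqrt g)^2$. In this case $\delta(f)=\delta(g)$ and $\nabla\log f=b+\nabla\log g(\cdot-b)$.

\subsection{Known inequalities}
We use the homogeneous form of the deficit,
\[
D(w)=2\norm{\nabla w}_2^2-\int w^2\log\frac{w^2}{\norm w_2^2}\dg\ \ge0,\qquad D(0)=0,
\]
for which $D(\sqrt f)=\delta(f)$.

\begin{theorem}[{\cite[Corollary 1.2]{DEFFL}}]\label{thm:DEFFL}
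There is an absolute constant $\beta>0$ such that, for all $n$ and all $w\in W^{1,2}$,
\[
D(w)\ge\beta\inf_{\alpha\in\R,\ b\in\R^n}\norm{w-\alpha\sqrt{E_b}}_2^2 .
\]
\end{theorem}

This implies \eqref{eq:DEFFL}. Indeed, if $w=\sqrt f$ and $z=\int\sqrt{fE_b}\dg\in[0,1]$, then the infimum over $\alpha$ is $1-z^2\ge1-z=\frac12\norm{\sqrt f-\sqrt{E_b}}_2^2$.

Let $\Delta(s)=s-\log(1+s)$. Optimizing LSI over dilations gives $\delta(f)\ge\frac n2\Delta(y/n)$, where $y=\I(f)+n-m_2(f)$; see \cite{BGRS,DT}. For $y\ge0$ the right side is at least $y^2/(4(n+y))$. Hence $y\le2\sqrt{n\delta(f)}+4\delta(f)$ in all cases. In homogeneous form,
\begin{equation}\label{eq:scaling}
4\norm{\nabla w}_2^2\le\int qw^2\dg+2\norm w_2\sqrt{nD(w)}+4D(w).
\end{equation}

For densities $f,g$, with $d\mu=fd\gamma$, we also have
\begin{gather}
\norm{\sqrt f-\sqrt g}_2^2\le\norm{f-g}_1\le2\norm{\sqrt f-\sqrt g}_2,\label{eq:hell}\\
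\norm{f-1}_1\le C\norm{\nabla f}_1,\qquad W_p(\mu,\gamma)\le\norm{\nabla\log f}_{L^p(\mu)}\quad(1\le p\le2).\label{eq:grad}
\end{gather}
Here $W_p(\mu,\gamma)$ is the infimum of $(\bE|X-X'|^p)^{1/p}$ over all $X,X'$ with laws $\mu,\gamma$. The first inequality in \eqref{eq:grad} is the Gaussian $(1,1)$-Poincar\'e inequality. The second follows by Jensen's inequality from F\"ollmer's representation of a vector with law $\mu$ as $X=B_1+\int_0^1\bE[\nabla\log f(X)\,|\,\mathcal F_s]\,ds$, where $B$ is an $(\mathcal F_s)$-Brownian motion; see \cite{Lehec} and \cite[Section 3]{ELS}.

\subsection{Mixtures}
Let $X$ have density $g$, and let $Y$ be independent of $X$ and take finitely many values, with probabilities $p_i$. The density of $X+Y$ is $f=\sum p_if_i$, where $\delta(f_i)=\delta(g)$. Since $\I$ is convex and $\log f\ge\log p_i+\log f_i$,
\begin{equation}\label{eq:mix}
\delta(f)\le\delta(g)+\sum p_i\log(1/p_i).
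\end{equation}
For $g=1$ this observation is from \cite{ELS}.

For $a\in\R^n$ and $0<\ep\le\frac12$, let $Y_{a,\ep}$ equal $a$ with probability $1-\ep$ and $-a(1-\ep)/\ep$ with probability $\ep$. It is centered, $\bE|Y_{a,\ep}|^2\le|a|^2/\ep$, and the sum in \eqref{eq:mix} is at most $\ep\log(e/\ep)$. We write $L=|a|(1-\ep)/\ep$.

\begin{lemma}\label{lem:ex}
If $0<\sigma\le1$, the density $f$ of $\sigma G+Y_{a,\ep}$ satisfies, for $1\le p\le2$,
\[
\norm{f-1}_1\ge T(|a|)-2\ep,\qquad W_p(fd\gamma,d\gamma)\ge\ep^{1/p}L-\sqrt{2\ep\log(1/\ep)} .
\]
\end{lemma}

\begin{proof}
We may assume that $a=-|a|e_1\neq0$. The half-space $\{x_1\le-|a|/2\}$ has Gaussian measure $\Phi(-|a|/2)$, and its measure under $fd\gamma$ is at least $\Phi(|a|/2)-\ep$. This gives the first bound.

Couple $X=\sigma G+Y_{a,\ep}$ in any way with a standard Gaussian vector $X'$, and let $B$ be the event $\{Y_{a,\ep}=Le_1\}$. Then $\bE[X_1|B]=L$. Since $\exp(s\bE[X_1'|B])\le e^{s^2/2}/\ep$ for all $s$, we have $\bE[X_1'|B]\le\sqrt{2\log(1/\ep)}$. The second bound follows from $(\bE|X-X'|^p)^{1/p}\ge\ep^{1/p}\bE[X_1-X_1'|B]$ and $\ep^{1/p}\le\sqrt\ep$.
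\end{proof}

\subsection{Splitting a density by height}
Let
\[
\phi(r)=(1+r)^2\log\big((1+r)^2\big)-(1+r)^2+1 .
\]
Then $\phi\ge0$ on $\R$, and
\begin{equation}\label{eq:phi}
|\phi(r)-2r^2|\le C|r|^3\qquad\text{for }|r|\le1 .
\end{equation}

\begin{lemma}\label{lem:tail}
If $t\le t_0$ and $\norm w_{W^{1,2}}^2\le At$, then $\int\min\{w^2,|w|^3\}\dg\le C_A\,t/\ell$, where $C_A$ depends only on $A$.
\end{lemma}

\begin{proof}
By LSI,
\[
\int w^2\log(w^2/t)\dg\le2\norm{\nabla w}_2^2+\norm w_2^2\log(\norm w_2^2/t)\le C_At .
\]
The integrand is at least $-t/e$ everywhere, and at least $\ell w^2/2$ on $\{w^2\ge\sqrt t\}$. So the integral of $w^2$ over this set is at most $C_At/\ell$. On its complement, $|w|^3\le t^{1/4}w^2$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $f$ be a density with $\delta(f)\le t\le t_0$, and let $d\mu=fd\gamma$. There is $b\in\R^n$ such that $\sqrt f=U_b(1+r)$ with $\norm r_2^2\le Ct$. If
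\[
u=\min\{r,1\},\qquad v=(r-1)_+,\qquad\ep=\norm v_2^2,\qquad F=b+\{r>1\},
\]
then
\begin{gather}
\norm{\nabla u}_2^2+D(v)\le Ct,\qquad \ep+\norm u_3^3+\mu(F)\le Ct/\ell,\label{eq:split1}\\
4Q(u)+\ep\ell\le t+Ct/\ell .\label{eq:split2}
\end{gather}
\end{lemma}

\begin{proof}
The vector $b$ is given by \eqref{eq:DEFFL}. Note that $r\ge-1$, $|u|\le1$ and $r=u+v$. On $\{r>1\}$ we have $u=1$, $1+r=2+v$, and
\[
\phi(r)-v^2\log v^2\le2v^2\log(1+2/v)+8(v+1)\log(v+2)\le C(1+v^2).
\]
Together with \eqref{eq:phi}, this shows that everywhere
\[
\phi(r)\le2u^2+v^2\log v^2+C(|u|^3+v^2).
\]
By translation invariance, $\delta(f)=2\norm{\nabla u}_2^2+2\norm{\nabla v}_2^2-\int\phi(r)\dg$. Hence
\begin{equation}\label{eq:split3}
t\ge4Q(u)+D(v)+\ep\log(1/\ep)-C(\norm u_3^3+\ep).
\end{equation}
Since $u^2+v^2\le r^2$, we have $\norm u_3^3+\norm u_2^2+\ep\le Ct$. In particular, $\ep\log(1/\ep)\ge\ep(\ell-C)\ge\ep\ell/2$. Thus \eqref{eq:split3} gives $\norm{\nabla u}_2^2+D(v)+\ep\ell\le Ct$. Lemma \ref{lem:tail} now yields $\norm u_3^3\le Ct/\ell$, and
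\[
\mu(F)=\int_{\{r>1\}}(2+v)^2\dg\le8\norm u_3^3+2\ep .
\]
This proves \eqref{eq:split1}. Inserting \eqref{eq:split1} and $\ep\log(1/\ep)\ge\ep(\ell-C)$ into \eqref{eq:split3} gives \eqref{eq:split2}.
\end{proof}

We take $t_0$ so small that $\mu(F)\le\frac12$.

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Upper bounds.} Let $f\in\cA$, $d\mu=fd\gamma$ and $V=\nabla\log f$. We claim that
\begin{equation}\label{eq:V}
\norm V_{L^p(\mu)}\le C\omega_p .
\end{equation}
By \eqref{eq:scaling}, $\norm V_{L^2(\mu)}^2=\I(f)\le2R+4t$. This proves \eqref{eq:V} for $t>t_0$, since then $\eta(t)\ge c$. For $t\le t_0$, Lemma \ref{lem:split} and H\"older's inequality give
\begin{equation}\label{eq:twoparts}
\begin{gathered}
\int_{F^c}|V-b|^2d\mu=4\norm{\nabla u}_2^2\le Ct,\\
\norm{V1_F}_{L^p(\mu)}\le\mu(F)^{\frac1p-\frac12}\sqrt{\I(f)}\le C\omega_p .
\end{gathered}
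\end{equation}
As $f$ is centered, $\int V\,d\mu=0$ by \eqref{eq:ibp}. Therefore
\[
\mu(F^c)\,b=-\int_{F^c}(V-b)\,d\mu-\int_FV\,d\mu,
\]
and \eqref{eq:twoparts} with $p=1$ yields
\begin{equation}\label{eq:b}
|b|\le C\omega .
\end{equation}
Since $\omega\le\omega_p$, the claim follows from \eqref{eq:twoparts} and \eqref{eq:b}.

The upper bounds in (ii) and (iii) follow from \eqref{eq:V} and \eqref{eq:grad}, because $\norm{\nabla f}_1=\norm V_{L^1(\mu)}$ and $W_p\le\sqrt M+\sqrt n$. For (i), we always have $\norm{\sqrt f-1}_2\le\sqrt2$. If $t\le t_0$, then also $\norm{\sqrt f-1}_2\le\norm r_2+|b|/2\le C\omega$. Now use \eqref{eq:hell}.

\emph{Lower bounds.} If $s>0$ and $\sigma^2=1/(1+s)$, then $\sigma G$ has deficit $\frac n2\Delta(s)\le\min\{ns^2/4,ns/2\}$. Contract only the first coordinate of $G$, with $s=\min\{1,\sqrt t\}$. The resulting density is in $\cA$, and testing against $\cos x_1$ gives
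\begin{equation}\label{eq:low1}
\norm{f-1}_1\ge e^{-\sigma^2/2}-e^{-1/2}\ge c\min\{1,\sqrt t\}.
\end{equation}

Suppose that $t\le n$, and now take $s=\sqrt{t/n}\le1$. Then $\sigma G$ has deficit at most $t/4$ and second moment $n\sigma^2\le n-\frac12\sqrt{nt}$. Testing against the $1$-Lipschitz function $|x|$, we get
\begin{equation}\label{eq:low2}
\sup_{\cA}W_p\ge(1-\sigma)\bE|G|\ge c\sqrt t .
\end{equation}
Fix an absolute constant $c_1\le\frac12$ so small that
\begin{equation}\label{eq:ep}
\ep=c_1\eta(t)\quad\text{satisfies}\quad\ep\log(e/\ep)\le t/2\quad\text{for all }t>0 .
\end{equation}
Choose $a$ with $|a|^2=\ep R/2$. The vector $\sigma G+Y_{a,\ep}$ is centered, its second moment is at most $n\sigma^2+R/2\le M$, and its deficit is at most $t$ by \eqref{eq:mix}. Since $T(|a|)\ge c\min\{1,|a|\}$ and $L\ge|a|/(2\ep)$, Lemma \ref{lem:ex} gives
\begin{align*}
\sup_{\cA}\norm{f-1}_1&\ge c\min\{1,\sqrt{\eta(t)R}\}-\min\{1,\sqrt t\},\\
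\sup_{\cA}W_p&\ge c\,\eta(t)^{\frac1p-\frac12}\sqrt R-\sqrt t .
\end{align*}
Adding suitable multiples of \eqref{eq:low1} and \eqref{eq:low2}, and using \eqref{eq:hell}, we obtain the lower bounds in (i) and (iii). The one in (ii) follows from $\norm{\nabla f}_1\ge W_1$.

Finally let $t>n$. Then $\cA\supset\cA(n,M,n)$, so $\sup_{\cA}\norm{f-1}_1\ge c$ and $\sup_{\cA}W_1\ge c\sqrt M$. This proves (i) and (iii), and shows that $\sup_{\cA}\norm{\nabla f}_1\ge c\sqrt M$. With $s=2t/n$, the density of $\sigma G$ lies in $\cA$ and has $\norm{\nabla f}_1=s\sigma\bE|G|\ge c\sqrt t$. Since $\omega\le2\sqrt t+\sqrt M$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
We have
\begin{equation}\label{eq:Lambda}
\Lambda(n,M)=\sup_{t>0}\ \frac1t\sup_{\cA(n,M,t)}\norm{f-1}_1^2 .
\end{equation}
By Theorem \ref{thm:main}(i), this is comparable to
\[
1+\sup_{t\le1}\min\Big\{\frac1t,\frac{K}{\log(e+1/t)}\Big\}+\sup_{t\le1}\min\Big\{\frac1t,\frac{\sqrt{nt}}{\log(e+1/t)}\Big\}.
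\]
Each minimum is taken between a decreasing and an increasing function of $t$. Its supremum is therefore comparable to its value at any point where the two functions are comparable. In the first case, if $K\ge e$, such a point is $t=(\log K)/K$; if $K<e$, the term is bounded. In the second case it is $t\asymp(\log^2(e+n)/n)^{1/3}$. This gives the order of $\Lambda$.

For $W^{1,1}$ and $W_1$, the bound $\eta(t)\le\min\{1,t\}$ gives $\omega^2\le C(K+\sqrt n)t$. At $t=1$ we have $\omega^2\asymp K+\sqrt n\le M$. Now apply parts (ii) and (iii) of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
For $|\rho|\le\frac13$, let $\cX_\rho$ be the set of $(a,h)\in\R^n\times\cH$ for which there are $\ep,S\ge0$ with
\begin{equation}\label{eq:Xrho}
|a|^2\le\ep S,\qquad Q(h)+\ep\ell\le(1+\rho)t,\qquad\int qh\dg+S\le K+\rho R .
\end{equation}
These sets increase with $\rho$, and $\cX_0=\cX$. By \eqref{eq:bessel} and \eqref{eq:gap}, the conditions \eqref{eq:Xrho} imply
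\[
\norm h_{W^{1,2}}\le C\sqrt t,\qquad S\le CR,\qquad|a|\le C\omega .
\]
Error terms in identities between functions are understood in $L^2(d\gamma)$.

\emph{Step 1: tightening the constraints.} Let $0<\rho\le\frac13$ and $(a,h)\in\cX_\rho$. The function $h_0=-\frac12\sqrt{t/n}\,q$ satisfies $Q(h_0)=t/4$ and $\int qh_0\dg=K-R$. Multiply $a,\ep,S$ by $1-3\rho$, and replace $h$ by $(1-3\rho)h+3\rho h_0$. By the convexity of $Q$, the new pair is in $\cX_{-\rho}$. By \eqref{eq:U}, the function $\sqrt{E_a}+h/2$ changes by $O(\rho\omega)$.

\emph{Step 2: from $\cA$ to $\cX$.} Let $f\in\cA$, and use the notation of Lemma \ref{lem:split}. Set
\begin{gather*}
\bar u=\int u\dg,\qquad m=2\int xu\dg,\qquad h=2u-2\bar u-m\cdot x\in\cH,\\
a=-\int xv^2\dg,\qquad S=4\norm{\nabla v}_2^2 .
\end{gather*}
Then $|m|\le C\sqrt t$, and $|a|^2\le\ep S$ by \eqref{eq:ibp}. Since $2\int r\dg=-\norm r_2^2$ and $0\le v\le r^2$, we have $|\bar u|\le Ct$. As $Q(h)=4Q(u)+2\bar u^2$, inequality \eqref{eq:split2} gives
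\begin{equation}\label{eq:Qh}
Q(h)+\ep\ell\le t+Ct/\ell .
\end{equation}

The density $g=(1+r)^2$ has barycenter $-b$ and second moment $m_2(f)+|b|^2$. Because $uv=v$,
\[
g=1+2u+v^2+(u^2+4v),\qquad\norm{u^2+4v}_2\le C\sqrt{t/\ell},
\]
where we used $u^4\le|u|^3$ and \eqref{eq:split1}. Integrate this identity against $x$ and against $q$. By \eqref{eq:bessel},
\begin{equation}\label{eq:bma}
|b+m-a|\le C\sqrt{t/\ell}
\end{equation}
and
\[
\int qh\dg+\int qv^2\dg\le K+|b|^2+C\sqrt{nt/\ell}.
\]
Next, \eqref{eq:scaling} and \eqref{eq:split1} give $S\le\int qv^2\dg+C\sqrt n\,t$. By \eqref{eq:b} and $R\ge\sqrt{nt}$, we have $|b|^2+\sqrt n\,t\le C\sqrt t\,R$. Hence
\[
\int qh\dg+S\le K+CR/\sqrt\ell .
\]
We have shown that $(a,h)\in\cX_\rho$ with $\rho=C/\sqrt\ell$.

By \eqref{eq:taylor},
\[
1+r=1+\tfrac12m\cdot x+\tfrac12h+\bar u+v=\sqrt{E_m}+\tfrac12h+O(\sqrt{t/\ell}).
\]
Apply $U_b$, and use \eqref{eq:U}, \eqref{eq:bma} and \eqref{eq:b}:
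\[
\sqrt f=\sqrt{E_{b+m}}+\tfrac12U_bh+O(\sqrt{t/\ell})=\sqrt{E_a}+\tfrac12h+O(\sqrt{t/\ell}+\omega\sqrt t).
\]
The error is $O(\omega/\sqrt\ell)$. Step 1 moves $(a,h)$ into $\cX$ at a cost of the same order.

\emph{Step 3: from $\cX$ to $\cA$.} By Step 1, it suffices to treat $(a,h)\in\cX_{-\rho}$ with $\rho=1/\sqrt\ell$. Let $\ep,S$ be as in \eqref{eq:Xrho}, and put
\[
Z=1+\tfrac14\norm h_2^2=1+O(t),\qquad g=(1+h/2)^2/Z .
\]
Then $g$ is a density. By \eqref{eq:phi} and $\phi\ge0$, we have $\phi(s)\ge2s^2-C\min\{s^2,|s|^3\}$ on $\R$. Lemma \ref{lem:tail} therefore gives
\[
\delta(g)\le D(1+h/2)=\tfrac12\norm{\nabla h}_2^2-\int\phi(h/2)\dg+Z\log Z-Z+1\le Q(h)+Ct/\ell .
\]
The functions $|1+h/2|$ and $1+h/2$ differ by at most $|h|1_{\{h<-2\}}$. So the same lemma gives
\begin{equation}\label{eq:sqrtg}
\sqrt g=1+h/2+O(\sqrt{t/\ell}).
\end{equation}
By \eqref{eq:ibp}, the barycenter $z$ of $g$ satisfies $|z|\le Ct$. By \eqref{eq:qw2} and \eqref{eq:bessel}, $\int qg\dg\le\int qh\dg+C\sqrt n\,t$.

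Let $X$ have density $g$, and let $f$ be the density of $X-z+Y_{a,\ep}$, with $Y_{a,\ep}$ independent of $X$. (If $\ep=0$, then $a=0$ and we take $Y_{a,\ep}=0$.) Then $f$ is centered, and for small $t_0$,
\[
m_2(f)\le n+\int qg\dg+S\le M-\rho R+C\sqrt t\,R\le M .
\]
Since $\ep\le t/\ell$ and $s\log(et/s)$ increases on $(0,t)$, we have $\ep\log(e/\ep)\le\ep\ell+(t/\ell)\log(e\ell)$. By \eqref{eq:mix}, again for small $t_0$,
\[
\delta(f)\le(1-\rho)t+Ct\,\frac{\log(e\ell)}{\ell}\le t .
\]
Thus $f\in\cA$. Finally, $f$ differs from the density of $X-z+a$ by at most $2\ep$ in $L^1(d\gamma)$. By \eqref{eq:hell}, \eqref{eq:sqrtg} and \eqref{eq:U},
\[
\sqrt f=U_{a-z}(1+h/2)+O(\sqrt{t/\ell})=\sqrt{E_a}+h/2+O(\omega/\sqrt\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Let $(a,h)\in\cX$ and write $Q(h)=\theta t$. By \eqref{eq:bessel} and \eqref{eq:gap}, $\norm h_2^2\le2\theta t$ and $|a|\le a_\theta$. For each $\theta$, both bounds are attained simultaneously with $h=-\sqrt{\theta t/n}\,q$. Hence $\sup_{\cX}\norm{E_a+h-1}_1=T(a_*)+O(\sqrt t)$. Moreover,
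\[
\norm{\sqrt{E_a}+h/2-1}_2^2=2\big(1-e^{-|a|^2/8}\big)+\tfrac14\norm h_2^2+\int\sqrt{E_a}\,h\dg .
\]
Since $h\in\cH$, \eqref{eq:taylor} shows that the last integral is $O(\sqrt t\min\{1,|a|^2\})$, which is negligible against the first term. So the supremum of the left side over $\cX$ is asymptotic to the maximum in the statement.

Suppose that $\omega\le\ell^{1/4}$. The error in Theorem \ref{thm:model} is then at most $\zeta=C\ell^{-1/4}\min\{1,\omega\}$. If $\sqrt f=\sqrt{E_a}+h/2+O(\zeta)$ in $L^2(d\gamma)$, then squaring gives
\[
\norm{f-E_a-h}_1\le C\zeta+\norm{\sqrt{E_a}-1}_2\norm h_2+\tfrac14\norm h_2^2\le C\zeta .
\]
By Theorem \ref{thm:main}(i), $\zeta$ is negligible against $\sup_{\cA}\norm{f-1}_1$ and $\sup_{\cA}\norm{\sqrt f-1}_2$. Both formulas follow.

Suppose instead that $\omega>\ell^{1/4}$. Then $a_{1/2}\to\infty$, so the right sides of both formulas tend to $2$. The example following \eqref{eq:ep} has $|a|\to\infty$ and $\ep\to0$, so that $\norm{f-1}_1\to2$. For this example $(\int\sqrt f\dg)^2\le2\int\min\{f,1\}\dg\to0$. Hence both left sides tend to $2$ as well.
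\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
In (i) and (ii), $\Lambda\to\infty$ by Corollary \ref{cor:order}. Since $\norm{f-1}_1\le2$, the supremum in \eqref{eq:Lambda} may be restricted to $t\le8/\Lambda$. Corollary \ref{cor:uniform} then gives
\[
\Lambda\sim\sup_{t\le8/\Lambda}T(a_*)^2/t .
\]
It also gives $\Lambda\ge(1-o(1))T(a_*)^2/t$ for any choice of $t$ that tends to $0$.

(i) For $t\le8/\Lambda$ we have $a_*^2\sim Mt/\ell$ uniformly, and $\ell\ge(1-o(1))\log M$. The upper bound follows from $T(s)\le\sqrt{2/\pi}\,s$. For the lower bound take $t=1/M$. Then $a_*\to0$, and $T'(0)=\sqrt{2/\pi}$.

(ii) When $M=n$, the maximum of $a_\theta$ is attained at $\theta=\frac13$, and $a_*^2=4\sqrt n\,t^{3/2}/(3\sqrt3\,\ell)$. Thus
\[
\frac{T(a_*)^2}t=\Big(\frac{16\,n}{27\,\ell^2}\Big)^{1/3}\frac{T(a_*)^2}{a_*^{4/3}} .
\]
For $t\le8/\Lambda$ we have $\ell\ge(\frac13-o(1))\log n$, which gives the upper bound. For the lower bound take $t=\alpha(\log^2n/n)^{1/3}$. Then $\ell\sim\frac13\log n$, and $\alpha$ can be chosen so that $a_*$ tends to a maximum point of $T(s)^2s^{-4/3}$.

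(iii) In this part, implied constants may depend on $n$ and $M$. We have $a_*=o(\sqrt t)$. If $h\in\cH$ and $Q(h)\le t$, then one of the pairs $(0,\pm h)$ is in $\cX$. So the first two formulas follow from Corollary \ref{cor:uniform}.

For the third, let $f\in\cA$ and use the notation of Step 2 above. Then $|b|=O(\sqrt t)$, and $|b+m|=o(\sqrt t)$ by \eqref{eq:bma} and $|a|^2\le\ep S$. Also $\int_F|V|\,d\mu\le\sqrt{\mu(F)\I(f)}=o(\sqrt t)$. Since $2\nabla u=\nabla h+m$,
\begin{align*}
\int_{F^c}|V|\,d\mu&=\int_{\{r\le1\}}\big|2(1+u)\nabla u+(1+u)^2b\big|\dg\\
&\le\norm{2\nabla u+b}_1+O(t)\le\norm{\nabla h}_1+o(\sqrt t).
\end{align*}
By \eqref{eq:Qh}, $\norm{\nabla f}_1\le(\lambda_n+o(1))\sqrt t$. Conversely, bounded functions are dense in $\cH$, because $\cH$ is closed and has finite codimension in $W^{1,2}$. If $h\in\cH$ is bounded and $s$ is small with $s\int qh\dg\le0$, then $1+sh$ is a centered density with $m_2\le n$ and deficit $(1+o(1))s^2Q(h)$. This gives the matching lower bound.

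The upper bounds on $\kappa_n$ and $\lambda_n$ follow from \eqref{eq:gap}. The lower bound on $\kappa_n$ comes from $h=x_1^2-1$, and functions of $x_1$ show that $\lambda_1\le\lambda_n$.

It remains to compute $\lambda_1$. For $n=1$, the derivatives of elements of $\cH$ are the functions in $L^2(d\gamma)$ with mean zero. If $h'$ has coefficients $c_j$ in the orthonormal Hermite basis, then $Q(h)=\frac12\sum_{j\ge1}\frac j{j+1}c_j^2$. By duality,
\[
\lambda_1^2=2\sup_{\psi:\R\to\{\pm1\}}\ \sum_{j\ge1}\Big(1+\frac1j\Big)\psi_j^2,
\]
where $\psi_j$ are the Hermite coefficients of $\psi$. For $0<\rho<1$, Borell's theorem \cite{Borell} states that among such functions with a given mean, $\sum_{j\ge1}\rho^j\psi_j^2$ is largest for $\psi=\operatorname{sign}(x-z)$. For this function the sum equals
\[
\frac2\pi\int_0^\rho\frac{e^{-z^2/(1+s)}}{\sqrt{1-s^2}}\,ds\le\frac2\pi\arcsin\rho,
\]
with equality when $z=0$. Integrating against $d\rho/\rho$, we find $\sum_{j\ge1}\psi_j^2/j\le\log2$. Also $\sum_{j\ge1}\psi_j^2\le1$. Both are equalities for $\psi=\operatorname{sign}x$, so $\lambda_1^2=2+2\log2$.
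\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaces}]
For the upper bound we may assume $t\le t_0$ and apply Lemma \ref{lem:split}. We have
\[
\int_{F^c}(x-b)\,d\mu=\int x\big[(1+r)^21_{\{r\le1\}}-1\big]\dg .
\]
The bracket is at most $3|r|$ in absolute value. By \eqref{eq:bessel}, the vector above has length at most $C\sqrt t$. Since $\mu$ is centered and $\mu(F^c)\ge\frac12$,
\[
\tfrac12|b|\le C\sqrt t+\Big|\int_Fx\,d\mu\Big| .
\]
The measure $\mu$ has no atoms and $\mu(F)\le C\eta(t)$. So $F$ can be divided into at most $C$ sets of measure at most $\eta(t)$, and the last term is at most $C\tau_\mu(\eta(t))$. Now use $\norm{f-1}_1\le2\norm r_2+|b|$.

For the converse, the contracted Gaussian in \eqref{eq:low1} has $\tau_\mu\le\tau_\gamma$, so the supremum is at least $c\min\{1,\sqrt t\}$. Next take $\ep$ from \eqref{eq:ep}, choose $a$ so that $\ep L=\tau(\ep)/2$, and let $\mu$ be the law of $G+Y_{a,\ep}$. Its deficit is at most $t$. Let $B$ be an event of probability at most $s$. Then $|\bE[G1_B]|\le\tau_\gamma(s)\le\tau(s)/2$, because half-spaces are extremal. By the assumptions on $\tau$,
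\[
|\bE[Y_{a,\ep}1_B]|\le L\min\{s,\ep\}\le\tau(s)/2 .
\]
Thus $\tau_\mu\le\tau$. Since $|a|\ge\tau(\ep)/2\ge c_1\tau(\eta(t))/2$, Lemma \ref{lem:ex} gives
\[
\norm{f-1}_1\ge c\min\{1,\tau(\eta(t))\}-\min\{1,\sqrt t\}.
\]
The two lower bounds together prove the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
In this proof, constants may depend on $n$, $\Psi$ and $N$.

(i) If the lower limit is positive, then for large $\rho$,
\[
\tau_\mu(s)\le\rho s+\int_{\{|x|>\rho\}}|x|\,d\mu\le\rho s+C\frac{\log\rho}\rho .
\]
For small $s$, the choice $\rho^2=\log(1/s)/s$ gives $\tau_\mu(s)\le C\sqrt{s\log(1/s)}$. Theorem \ref{thm:spaces} then yields $\Omega_\Psi(t)\le C\sqrt t$.

Otherwise there are $L_j\to\infty$ with $\Psi(L_j)=o(L_j^2/\log L_j)$. Let $\ep_j=A_jL_j^{-2}\log L_j$, where $A_j\to\infty$ so slowly that $\ep_j\Psi(L_j)\to0$ and $\ep_jL_j\to0$. Let $f_j$ be the density of $G+Y_{a,\ep_j}$, with $a$ chosen so that $L=L_j$; then $a\to0$. The function $\Psi$ has polynomial growth, and $\Psi(|x|+L_j)\le\Psi(2|x|)+\Psi(2L_j)$. Hence
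\[
\int\Psi(|x|)f_j\dg\to\int\Psi(|x|)\dg<N .
\]
For large $j$, Lemma \ref{lem:ex} and \eqref{eq:mix} give $\norm{f_j-1}_1\ge c\ep_jL_j$ and $\delta(f_j)\le C\ep_j\log L_j\to0$. Thus $\norm{f_j-1}_1^2/\delta(f_j)\ge cA_j\to\infty$.

(ii) By H\"older's inequality, $\tau_\mu(s)\le N^{1/k}s^{1-1/k}$, and Theorem \ref{thm:spaces} gives the upper bound. For the lower bound, take $\ep$ from \eqref{eq:ep} and $L=\alpha\ep^{-1/k}$. Then $(\bE|Y_{a,\ep}|^k)^{1/k}\le3\alpha$. By Minkowski's inequality, $G+Y_{a,\ep}$ satisfies the moment bound for a small fixed $\alpha>0$. Since $|a|\ge\alpha\ep^{1-1/k}$, Lemma \ref{lem:ex} completes the proof.
\end{proof}

\appendix
\section{Isotropic measures}

Eldan, Lehec and Shenfeld \cite[Section 1.3]{ELS} showed that there is no dimension-free $W_2$--stability for isotropic measures, that is, centered measures with identity covariance. They left open whether $\delta\ge cW_1^2$ holds on this class. By Corollary \ref{cor:order}, $W_1^2\le C\sqrt n\,\delta$ there. The power of $n$ cannot be lowered, so the answer is negative.

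\begin{proposition}
For all large $n$ there is an isotropic measure $fd\gamma\ne d\gamma$ on $\R^n$ with $W_1^2(fd\gamma,d\gamma)\ge c\sqrt{n/\log n}\ \delta(f)$.
\end{proposition}

\begin{proof}
Let $s=\sqrt{\log(2n)/n}$, $\sigma^2=1/(1+s)$ and $L^2=n(1-\sigma^2)\ge\frac12\sqrt{n\log(2n)}$. Let $Y$ be independent of $G$ and uniform on $\{\pm Le_1,\dots,\pm Le_n\}$. Then $X=\sigma G+Y$ is isotropic, and its deficit is at most $\frac54\log(2n)$ by \eqref{eq:mix}. The function $\max_i|x_i|$ is convex and $1$-Lipschitz. Therefore
\[
W_1\ge\bE\max_i|X_i|-\bE\max_i|G_i|\ge L-\sqrt{2\log(2n)}\ge L/2
\]
for large $n$, which proves the proposition.
\end{proof}

\end{document}
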